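# Indexing 2D-Strings for Rectangular Patterns in Linear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the task of preprocessing a 2-dimensional string with $n$ cells so that the $k$ occurrences of any rectangular pattern with $m$ cells can be listed quickly. For square patterns, $O(n)$ space and $O(m+k)$ query time have been known since the 1990s. For arbitrary rectangles, the best known index takes $O(n\log n)$ space and $O(m+k\log^\varepsilon n)$ time.

We give an index with the same query time and only $O(n)$ space. In particular, it decides whether a pattern occurs in optimal $O(m)$ time. A second variant reports in optimal $O(m+k)$ time using $O(n\log^\varepsilon n)$ space. We also show that a pointer structure with optimal reporting time needs $\Omega(n\log n/\log\log n)$ space, so in that model rectangles are strictly harder than squares.

## 1 Introduction

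Since the invention of the suffix tree [22], indexing has been a central problem on strings: store a text in linear space so that the cost of a search depends on the pattern and the output rather than on the text. For 2-dimensional strings (*2d-strings*), searching without preprocessing has long been well understood [3, 4, 8]. Indexing has proved more difficult.

Let $T$ be an $n_1\times n_2$ 2d-string, called the *text*, and let $n=n_1n_2$. A query is an $h\times w$ 2d-string $P$, called the *pattern*, and we put $m=hw$. An *occurrence* of $P$ is a rectangle of $T$ whose content is $P$. In the *rectangular indexing problem*, we preprocess $T$ so as to list the $k$ occurrences of a given pattern. The dimensions of the pattern are not known in advance.

If patterns are promised to be square, Giancarlo's 2-dimensional suffix tree [19] achieves $O(n)$ space and $O(m+k)$ time. Without this promise, Giancarlo [18] proved that a natural class of suffix-tree-like indexes needs $\Omega(n\cdot\min\{n_1,n_2\})$ space. Gawrychowski and Górkiewicz [17] recently bypassed this barrier, obtaining $O(n\log n)$ space and $O(m+k\log^\varepsilon n)$ time. To our knowledge, theirs is the best previous result. It leaves open whether rectangles, like squares, can be indexed in linear space with near-optimal query time.

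**Our Results.** We answer this question positively. Our upper bounds hold in the word RAM with $\Theta(\log n)$-bit words, for alphabets of polynomial size. Space is counted in words, and $\tilde O$ hides factors polylogarithmic in $n$.

**Theorem 1 (Rectangular Indexing).** *For every constant $\varepsilon>0$, the rectangular indexing problem can be solved with*

1. *$O(n)$ space and $O(m+k\log^\varepsilon n)$ query time;*
2. *$O(n\log\log n)$ space and $O(m+k\log\log n)$ query time;*
3. *$O(n\log^\varepsilon n)$ space and $O(m+k)$ query time.*

*Queries are deterministic and their bounds are worst-case. Each index is built in $\tilde O(n)$ expected time by a randomized algorithm that succeeds with high probability.*

**Theorem 2 (Pointer Lower Bound).** *Let $c\ge1$ be a constant. For infinitely many $n$, there is a text with $n$ cells for which every pointer index with query time $O(m^c+k)$ has size $\Omega(n\log n/\log\log n)$.*

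**Corollary 3 (Deciding Occurrence).** *There is an $O(n)$-space index that decides in $O(m)$ time whether a rectangular pattern occurs in the text.*

Each of the three trade-offs improves on [17], and they mirror the known trade-offs for planar range reporting [2, 10]. We do not obtain $O(n)$ space and $O(m+k)$ time simultaneously. Theorem 2 excludes this for pointer indexes (defined in Section 6), but not for the word RAM.

### 1.1 High-Level Overview

**The Index.** Assume $h\le w$. The index of [17] treats each value of the shorter side separately. It cuts the strips of height $h$ at regular intervals and stores every cut as a point of a range reporting structure. This takes $\Theta(n/h)$ points for height $h$, hence $\Theta(n)$ points for each dyadic range of heights.

We remove the resulting logarithm by a pruning step that resembles the method that Boneh, Fried, Golan, Kraus, Miclăuş, and Shur [9] developed for matching frames. They group rectangles by approximate dimensions and trap each one between an inner rectangle and an enclosing window. They then examine only *interesting* candidates, which cannot be traded for another candidate with an equally long common prefix. A count over all scales shows that few candidates are interesting.

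We trap an occurrence between the $h\times h$ squares that cover it and the $w\times w$ square that extends it downwards. If the large square has an earlier copy, the occurrence can be recovered from that copy. If a small square has no earlier copy, the occurrence is found by searching for that square alone. Both cases need only an index for squares. We call the remaining occurrences interesting, and we store cuts only near them.

To count these cuts, we give each cell the string formed by the concentric rings around it. We take its longest common prefix with the string of an earlier cell, which corresponds to one interesting pair in the sense of [9]. The length of this prefix assigns a scale to the cell. In an interesting occurrence, a constant fraction of the cells have scales between $h/4$ and $w$. So each cell pays for few scales, and $O(n)$ cuts suffice in total (Section 5).

Recovering occurrences from earlier copies goes back to Kärkkäinen and Ukkonen [21], and keeping only blocks near first occurrences is the principle of block trees [7]. Those structures shrink on repetitive texts. Here the pruning saves a logarithm on every text.

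**Lower Bound.** We place evaluations of a polynomial on two opposite staircases, a layout also used to produce many 2d-runs [11]. Rectangles then select many different sets of evaluations, and any two queries share at most one answer. Chazelle's argument for range reporting [13] turns this into a space bound (Section 6).

## 2 Preliminaries

We use $[i..j]$ and $[i..j)$ for closed and half-open integer ranges. Rows and columns are numbered from $0$. Letters are positive integers of magnitude $n^{O(1)}$, and we extend $T$ to $\mathbb Z^2$ by the *blank* $0$. Patterns contain no blanks. A pattern that does not fit in the text, or that uses a letter outside the alphabet, is rejected at once.

The *corner* of a rectangle is its top left cell. Cells are ordered by row and then by column. A square is *old* if some square with a smaller corner has the same content, and *new* otherwise.

**Fact 4.** *Every square contained in an old square is old.*

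*Proof.* The order of cells is invariant under translation. So the translation that maps the outer square to an earlier copy does the same for the inner square. ∎

### 2.1 Fingerprints, Succinct Sequences

Call a rectangle *nearby* if it lies within distance $4n$ of the text. We use Karp–Rabin fingerprints [20] in the following form.

**Lemma 5.** *One can choose at random a function $\varphi$ from 2d-strings to $O(\log n)$-bit integers such that, with high probability, nearby rectangles with equal dimensions and different contents get different values. An $O(n)$-space structure evaluates $\varphi$ in $O(1)$ time on any nearby rectangle. After $O(m)$ preprocessing, it does so on any subrectangle of $P$.*

*Proof.* Take a sufficiently large prime $\pi=n^{O(1)}$ and random nonzero residues $\alpha,\beta$. Put $\varphi(A)=\sum_{i,j}A[i][j]\alpha^i\beta^j \bmod \pi$. A fixed pair collides only if a nonzero polynomial of degree $O(n)$ vanishes at $(\alpha,\beta)$. This has probability $O(n/\pi)$, and there are $O(n^8)$ pairs. For evaluation, store 2-dimensional prefix sums and the first $O(n)$ positive and negative powers of $\alpha$ and $\beta$. Blanks contribute nothing to the sums. ∎

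We assume from now on that $\varphi$ has no such collision. This is the only event on which the correctness of the construction depends. It has the following consequence:

$(*)$ If a 2d-string $Y$ has the same dimensions and fingerprint as a nearby rectangle but differs from its content, then $Y$ does not occur in $T$.

Static dictionaries are stored by perfect hashing [15], with linear space and $O(1)$ worst-case lookups. We also need two succinct structures.

**Lemma 6.**

*(a) An increasing sequence of $t$ integers from $[1..u]$, where $u=n^{O(1)}$, can be stored in $t\log(u/t)+O(t+\log n)$ bits with $O(1)$-time access, given a shared table of $o(n)$ bits [14].*

*(b) For a set of $t$ keys of $O(\log n)$ bits, there is a structure of $O(t\log\log n+\log n)$ bits that returns the rank of any key of the set in $O(1)$ time. On other keys its answer is arbitrary [5].*

*Both are built in $\tilde O(t)$ expected time.*

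### 2.2 Orthogonal Range Queries

We may assume $\varepsilon\le1/4$. Fix one of the pairs
$$(\sigma,\tau)\in\{(1,\log^\varepsilon n),\ (\log\log n,\log\log n),\ (\log^\varepsilon n,1)\},$$
and let $\theta=\max\{\tau,\log\log n\}$. Theorem 1 asserts $O(\sigma n)$ space and $O(m+k\tau)$ time.

**Lemma 7 ([2, 10]).** *A set of $N=O(n)$ points in $[1..N]^2$ can be preprocessed in $\tilde O(N)$ expected time and stored in $O(\sigma N)$ space so that the $t$ points of an axis-parallel range are reported in $O(\theta+t\tau)$ time. For $\sigma=1$, emptiness of a range is decided in $O(\theta)$ time.*

## 3 Data Structures

Our first structure is essentially Giancarlo's tree [19]. We describe it because we need two specific operations.

**Lemma 8.** *There is an $O(n)$-space structure, built in $\tilde O(n)$ expected time, with the following operations.*

1. *Given a $t\times t$ pattern, find its occurrence with the smallest corner, or report that there is none, in $O(t^2)$ time.*
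2. *Given a text cell $p$ and an integer $t$, list all cells $p'$ such that the $t\times t$ squares with corners $p$ and $p'$ have equal contents, in $O(1)$ time per cell.*

*Proof.* For a text cell $p$, let $Z_p$ list the cells of the squares with corner $p$, one layer after another. Thus the first $t^2$ symbols of $Z_p$ spell the $t\times t$ square. These $n$ strings are distinct, since the positions of the blanks determine $p$. Store their compacted trie, with a dictionary of children and the smallest descendant cell at every node. Also store the leaves in sorted order, with the longest common prefix (LCP) of each adjacent pair.

For the first operation, linearize the pattern in the same way and descend using only the branching symbols. Then compare the pattern with the text at the stored cell. For the second, scan the leaves on both sides of $p$ while the LCP is at least $t^2$. Every qualifying $p'$ is a leaf, since it holds the same non-blank letter as $p$.

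Two strings are compared in $O(\log n)$ time by binary searches with fingerprints, first for the differing layer and then inside it. Sorting and building the trie thus take $\tilde O(n)$ time. ∎

Next, regard a rectangle of height $h$ as a string of columns, read either rightwards or leftwards. The following is a simple variant of weak prefix search [6].

**Lemma 9.** *Consider $N$ sorted strings of equal length, given by nearby rectangles of height $h$ read in the same direction, and let $s\ge1$. There is an $O(N)$-space structure that processes a query string $Y$, consisting of $\ell$ consecutive columns of $P$, in $O(\ell/s+s)$ time. It either fails or returns a node of the compacted trie of the strings.*

*If some stored string starts with $Y$, the returned node has exactly those strings below it. Otherwise, the query fails or $Y$ does not occur in $T$.*

*Proof.* For a trie edge from depth $d$ to depth $d'$, consider its prefix of length $d+1$. Consider also its prefix whose length is the least multiple of $s$ in $[d+1..d']$, if there is one. Store these prefixes in a dictionary, keyed by length and fingerprint, with pointers to the lower end of the edge.

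Start at the root, and let $d$ denote the current depth. While the least multiple $t$ of $s$ exceeding $d$ is at most $\ell$, look up the length-$t$ prefix of $Y$ and follow the pointer. Then, while $d<\ell$, do the same with the prefix of length $d+1$. Finally, compare $\varphi(Y)$ with the fingerprint of the length-$\ell$ prefix of a string below the current node. Any unsuccessful lookup or comparison causes failure.

The two loops take at most $\ell/s$ and $s$ steps, respectively. If a stored string starts with $Y$, then every prefix we look up is in the dictionary and no collision arises, so we reach the correct node. Otherwise, passing the final comparison implies by $(*)$ that $Y$ does not occur. ∎

## 4 The Anchor Data Structure

This section gives the structure that finds occurrences through stored cuts. It follows [17], with a different spacing of cuts and a new treatment of small patterns.

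**Class, step, anchor.** A *class* is a pair $(H,W)$ of powers of two with $W=2^iH$ for some $i\ge0$. Its *step* is $s=2^{\lfloor i/2\rfloor}H$. An $h\times w$ rectangle with $h\le w$ belongs to the class with $h\in[H..2H)$ and $w\in[W..2W)$. Note that $s$ divides $W$ and that $s^2\le HW\le2s^2$. In particular,
$$s\le w,\qquad s^2\le m,\qquad W\le 2s^2. \tag{1}$$
If the rectangle has corner $(x,y)$, its *anchor* is the cell $(x,\,s\lceil y/s\rceil)$.

**Lemma 10.** *Fix a class $(H,W)$ with $W\le n_2$ and a height $h\in[H..2H)$. Let $A$ be a set of $N=O(n)$ cells $(x,c)$ with $0\le x\le n_1-h$, $0\le c\le 2n$ and $s\mid c$. There is a structure of size $O(\sigma N+\log n)$ that, given a pattern of height $h$ in this class, lists its occurrences with anchors in $A$ in $O(m+k\tau)$ time.*

*The structure is built in $\tilde O(N+1)$ expected time. For $\sigma=1$, it decides in $O(m)$ time whether there is such an occurrence.*

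*Proof.* Each $(x,c)\in A$ defines two strings of columns in the rows $[x..x+h)$. Its *left string* consists of columns $c-1,\dots,c-s$. Its *right string* consists of columns $c,\dots,c+2W-1$. Sort both families, breaking ties arbitrarily, and apply Lemma 9 to each. Represent $(x,c)$ by the point (left rank, right rank).

For $a\in[0..s)$, let $U_a$ be the first $a$ columns of $P$ read leftwards, and let $V_a$ be the remaining columns read rightwards. The pattern occurs at $(x,c-a)$ exactly when the left string starts with $U_a$ and the right string starts with $V_a$. Each occurrence with an anchor in $A$ arises from exactly one such pair of $a$ and $(x,c)$.

**Finding the ranges.** Search for all $U_a$ and $V_a$. By (1), this takes $O(s^2)=O(m)$ time. We verify the results as in [16]. Take the longest $V_a$ whose search did not fail, and compare it cell by cell with the corresponding prefix of a string below the returned node. If they differ, then $P$ does not occur, by $(*)$, and we stop. Otherwise this $V_a$ occurs in $T$. So do all shorter ones, and by Lemma 9 all returned nodes are correct. Treat the strings $U_a$ in the same way.

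It remains to report, for at most $s$ values of $a$, the points in the product of a left and a right rank range.

**Large steps.** If $s\ge\theta$, use Lemma 7. The total time is $O(s\theta+k\tau)=O(m+k\tau)$.

**Small steps.** Let $s<\theta$, so $s=O(\log^{1/4}n)$. For each node $v$ of the left trie, let $L_v$ list the points below $v$ by increasing right rank. We first provide access to these lists.

If $\tau=1$, store them explicitly. The trie has depth at most $s$, so this takes $O(sN)=O(\sigma N)$ space.

Otherwise, store only the list of the root explicitly, as in compressed range trees [12]. For a node $v$ with parent $u$, store the positions of the elements of $L_v$ in $L_u$ using Lemma 6(a). Each point contributes $\log(|L_u|/|L_v|)+O(1)$ bits to every non-root node $v$ above it. These contributions telescope to $\log N+O(s)$ bits. The trie has $O(N)$ nodes, so the total is $O(N)$ words. An element of $L_v$ is retrieved by walking to the root in $O(s)$ time. In both cases, an access costs $O(\min\{s,\tau\})$.

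We next locate the required part of $L_v$. Fix $a\in[0..s)$ and $b\in[1..2W)$. Group the points by the length-$a$ prefix of the left string and the length-$b$ prefix of the right string. Each of these prefixes defines a rank range. Use the first ranks of the two ranges, ordered lexicographically, as the key of the group.

Consider the concatenation of the lists $L_v$ over the distinct left prefixes of length $a$, in sorted order. Each $L_v$ occupies the positions given by its left rank range. The groups are consecutive intervals of the concatenation and appear in the order of their keys. Store the keys by Lemma 6(b) and the starting positions of the groups by Lemma 6(a). There are $O(s^3)$ pairs $(a,b)$, so this takes $O(s^3(N\log\log n+\log n))$ bits, which is $O(N+\log n)$ words.

For a query value $a$, put $b=w-a$. Compute the rank of the query key, and from it an interval of the concatenation. Check that the rank is valid, that the interval lies in the list of the node returned for $U_a$, and that its first point lies in the range of $V_a$. If the key is present, all checks succeed and the interval is the desired group. If it is absent, no point lies in both ranges, so some check fails. Each $a$ thus costs $O(s)$, and each reported point costs $O(\tau)$.

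For the decision query, use emptiness tests when the step is large, and only the checks above when it is small. For the construction, compare strings by fingerprints in $O(\log n)$ time. All remaining work takes polylogarithmic expected time per point. ∎

## 5 Linear-Space Index

We now prove Theorem 1. We describe the index for patterns with $h\le w$. A second copy, built for the transposed text, handles the other patterns.

### 5.1 Interesting Rectangles

Let $R$ be an $h\times w$ rectangle inside the text, with $h\le w$. Its *hull* is the $w\times w$ square with the same corner, which may contain blanks. Its *tiles* are the $h\times h$ squares in $R$ at column offsets $0,h,\dots,(\lfloor w/h\rfloor-1)h$ and $w-h$. Tiles of a pattern are defined in the same way.

**Definition 11.** The rectangle $R$ is *interesting* if its hull is new and all of its tiles are old.

**Lemma 12.** *For every occurrence $R$ of $P$, there is an occurrence $R'$ such that the hulls of $R$ and $R'$ have equal contents, and $R'$ is interesting or has a new tile.*

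*Proof.* Among the squares with the same content as the hull of $R$, take the one with the smallest corner. It exists because all these corners are text cells. Its top $h$ rows form an occurrence $R'$ with a new hull. If $R'$ has no new tile, it is interesting. ∎

For a text cell $q$, let $Q(q,r)$ be the square of side $2r+1$ centered at $q$. The *scale* $\mu(q)$ is the least $r\ge0$ for which $Q(q,r)$ is new. It is at most $n$, since a square containing the whole text is new. By Fact 4, the square $Q(q,r)$ is old exactly when $r<\mu(q)$.

For a class $(H,W)$, define
$$G_{H,W}=\{q \text{ in the text} : H/4<\mu(q)<2W\}.$$

**Lemma 13.** *Every interesting rectangle of class $(H,W)$ contains at least $HW/8$ cells of $G_{H,W}$.*

*Proof.* Let the rectangle be $h\times w$. For each of its cells $q$, the square $Q(q,w)$ contains the hull. The hull is new, so Fact 4 gives $\mu(q)\le w<2W$.

Put $r=\lfloor h/4\rfloor$. Each tile has $(h-2r)^2\ge h^2/4$ cells $q$ for which $Q(q,r)$ lies inside the tile. The tile is old, so these cells satisfy $\mu(q)\ge r+1>H/4$. There are $\lfloor w/h\rfloor\ge w/(2h)$ pairwise disjoint tiles. Together they supply at least $hw/8\ge HW/8$ cells. ∎

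### 5.2 Finding All Anchors

There may be far more than $n$ interesting rectangles, but they have few anchors.

**Lemma 14.** *One can compute in $\tilde O(n)$ time sets $A_{h,W}$ of total size $O(n)$, such that $A_{h,W}$ contains the anchor of every interesting rectangle of height $h$ and width in $[W..2W)$. Each set satisfies the assumptions of Lemma 10.*

*Proof.* For each class $(H,W)$ with $H\le n_1$ and $W\le n_2$, cover the text by a grid of $H\times W$ blocks starting at $(0,0)$. The *window* of a block is the $3H\times3W$ rectangle with the same corner. Mark the block if its window contains at least $HW/8$ cells of $G_{H,W}$.

Suppose a marked block has columns $[y..y+W)$. For every $h\in[H..2H)$, add to $A_{h,W}$ all cells $(x,c)$ such that $x\le n_1-h$ is a row of the block and $c\in[y..y+W]$ is a multiple of the step $s$.

**Correctness.** An interesting rectangle of class $(H,W)$ lies in the window of the block containing its corner. By Lemma 13, this block is marked. Since $s$ divides $W$, the anchor of the rectangle is among the added cells.

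**Size.** Every cell lies in at most nine windows, so at most $72|G_{H,W}|/(HW)$ blocks are marked. A marked block contributes for $H$ heights, $H$ rows, and $W/s+1\le2W/s$ columns. Writing $W=2^iH$, the class contributes at most
$$\frac{72|G_{H,W}|}{HW}\cdot H^2\cdot\frac{2W}{s}=144\,|G_{H,W}|\cdot2^{-\lfloor i/2\rfloor}$$
anchors.

Now fix $i$. A cell $q$ belongs to $G_{H,2^iH}$ only if $\mu(q)/2^{i+1}<H<4\mu(q)$. At most $i+3$ powers of two satisfy this. Hence $\sum_H|G_{H,2^iH}|\le(i+3)n$, and the total number of anchors is at most
$$144\,n\sum_{i\ge0}(i+3)\,2^{-\lfloor i/2\rfloor}=O(n).$$

**Complexity.** Let $S_q$ be the string whose letters are the successive rings around $q$, starting with $q$ itself. Then $\mu(q)$ is the maximum LCP of $S_q$ with a string $S_{q'}$ for a text cell $q'<q$, or $0$ if $q$ is the first cell. (If the strings are listed by decreasing cell, this is the LCP of the longest interesting pair starting at $S_q$, in the sense of [9].)

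Sort these strings, using fingerprints to find the first differing ring and the first differing cell in it. For each $q$, the maximum is attained by the closest string with a smaller cell on one of the two sides of $S_q$ in the sorted list. Two stack scans find these strings. Given $\mu$, the marked blocks of each of the $O(\log^2n)$ classes are found in $O(n)$ time. ∎

### 5.3 Answering a Query

*Proof of Theorem 1.* The index consists of the structures of Lemmas 5 and 8, the structure of Lemma 10 for each set $A_{h,W}$, and a scratch array with one bit per text cell. A query proceeds in three stages.

1. For each tile of $P$, find its first occurrence by Lemma 8. If some tile does not occur, stop. Otherwise, subtract the offset of each tile from its first occurrence to obtain a position for $P$. Keep the positions whose $h\times w$ rectangle has fingerprint $\varphi(P)$. If any are kept, compare one of them with $P$ cell by cell, and stop if they differ.
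2. Query the structure for $A_{h,W}$, where $w\in[W..2W)$.
3. Go through the positions obtained in the first two stages. For each position $p$ not yet reported, use Lemma 8 to report all cells whose $w\times w$ square has the same content as the one at $p$.

The scratch array records the reported cells and is cleared afterwards.

**Correctness.** If the comparison in Stage 1 fails, then $P$ does not occur, by $(*)$. If it succeeds, then $P$ occurs, and by $(*)$ all kept positions are occurrences. Stage 2 produces only occurrences. Since a hull determines its top $h$ rows, Stage 3 also reports only occurrences. It reports whole equivalence classes of equal hulls, each at most once.

Conversely, let $R$ be an occurrence and take $R'$ from Lemma 12. If $R'$ has a new tile, this tile is the first occurrence of the corresponding tile of $P$, so Stage 1 finds $R'$. Otherwise $R'$ is interesting, and Stage 2 finds it by Lemma 14. In both cases, Stage 3 reports $R$.

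**Complexity.** Stage 1 searches for $O(w/h)$ squares in $O(h^2)$ time each and makes one full comparison, so it takes $O(m)$ time. Stage 2 takes $O(m+k\tau)$ time, and Stage 3 takes $O(w/h+k)$ time.

Since $h^2\le hw\le n$, there are $O(\sqrt n\log n)$ relevant pairs $(h,W)$. By Lemmas 10 and 14, the space is
$$O(n)+\sum_{h,W}O(\sigma|A_{h,W}|+\log n)=O(\sigma n).$$
The construction times of all components add up to $\tilde O(n)$ in expectation. ∎

*Proof of Corollary 3.* Take $\sigma=1$. By the argument above, $P$ occurs if and only if Stage 1 or Stage 2 finds an occurrence. Run Stage 1, and replace Stage 2 by the decision query of Lemma 10. ∎

## 6 Lower Bound

We use the standard model for reporting problems [13], which has also been applied to string indexing [1]. A *pointer index* is a directed graph of out-degree at most two, in which every node is labeled by at most one text cell. Its size is its number of nodes.

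To answer a query, the algorithm chooses any start node and explores the graph along its edges. For each occurrence, it must reach a node labeled by some cell of that occurrence. The query time is the number of explored nodes, and all other computation is free. For square patterns, a binarized version of the trie from Lemma 8 has size $O(n)$ and query time $O(k+1)$ in this model.

**Lemma 15.** *Let $D\ge4$ be even and let $q>4D$ be a prime. There is a square text, partitioned into $q^D$ gadgets of side $4D+1$, and a family of $D^2(D-2)q^{D-1}$ patterns with the following properties.*

1. *Each pattern has exactly $q$ occurrences, lying inside $q$ different gadgets.*
2. *For any two patterns, at most one gadget contains both.*

*Proof.* Put $E=2D$. Create a gadget with coordinates $[-E..E]^2$ for each polynomial $f$ over $\mathbb F_q$ of degree less than $D$. The center holds a special letter $\#$. For $t\in[1..E]$, the cell $(-t,\,t-E-1)$ holds $f(t)$, and the cell $(t,\,E+1-t)$ holds $f(E+t)$. All other cells hold a common filler letter. Arrange the gadgets in a $q^{D/2}\times q^{D/2}$ grid.

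Choose nonempty intervals $I,J$ with $\min I,\min J\in[1..D]$ and $|I|+|J|=D-1$. There are $D^2(D-2)$ choices, and both intervals lie in $[1..E]$. Consider the rectangle
$$[-\max I\,..\,\max J]\times[\min I-E-1\,..\,E+1-\min J].$$
It contains the center and exactly the evaluations at the $D-1$ points of $I\cup(E+J)$. Each of the $q^{D-1}$ assignments of values to these points defines a pattern.

The letter $\#$ forces every occurrence to be aligned with the center of a gadget. The points $1,\dots,2E$ are distinct modulo $q$, so exactly $q$ polynomials take the prescribed values. This proves the first property.

Two patterns with the same $(I,J)$ prescribe conflicting values. Two patterns with different $(I,J)$ together prescribe values at $D$ or more points, so at most one polynomial satisfies both. ∎

*Proof of Theorem 2.* Apply Lemma 15 with a prime $q$ between $(4D+1)^{2c}$ and $4(4D+1)^{2c}$. Then $n=(4D+1)^2q^D$, so $D=\Theta(\log n/\log\log n)$. Every pattern of the family has $m^c\le q=k$. Its query therefore explores at most $Cq$ nodes, for some integer constant $C$. The rest is the counting argument of [13].

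Call two gadgets *close* if some node reaches, within $8C$ steps, a node labeled in the first gadget and a node labeled in the second. A node reaches fewer than $2^{8C+1}$ nodes in this many steps. An index of size $S$ thus has at most $2^{16C+2}S$ close pairs.

Fix a pattern, and take a tree, rooted at the start node, along which its query explores the graph. Select one node for each of the $q$ gadgets containing the pattern, and list these nodes in preorder. The tree distances between consecutive selected nodes sum to at most $2Cq\le4C(q-1)$. So at least $(q-1)/2$ of these distances are at most $8C$. For each such pair of nodes, their lowest common ancestor shows that the two gadgets are close.

By Lemma 15, different patterns yield different pairs of gadgets. Hence
$$2^{16C+2}S\ \ge\ D^2(D-2)\,q^{D-1}\cdot\frac{q-1}{2}=\Omega(nD),$$
and $S=\Omega(n\log n/\log\log n)$. ∎

## References

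[1] P. Afshani, J. S. Nielsen. Data structure lower bounds for document indexing problems. ICALP 2016.

[2] S. Alstrup, G. S. Brodal, T. Rauhe. New data structures for orthogonal range searching. FOCS 2000.

[3] A. Amir, G. Benson, M. Farach. An alphabet independent approach to two-dimensional pattern matching. SIAM J. Comput., 1994.

[4] T. P. Baker. A technique for extending rapid exact-match string matching to arrays of more than one dimension. SIAM J. Comput., 1978.

[5] D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Monotone minimal perfect hashing: searching a sorted table with $O(1)$ accesses. SODA 2009.

[6] D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Fast prefix search in little space, with applications. ESA 2010.

[7] D. Belazzougui et al. Block trees. J. Comput. Syst. Sci., 2021.

[8] R. S. Bird. Two dimensional pattern matching. Inf. Process. Lett., 1977.

[9] I. Boneh, D. Fried, S. Golan, M. Kraus, A. Miclăuş, A. Shur. Searching 2D-strings for matching frames. arXiv:2310.02670, 2023.

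[10] T. M. Chan, K. G. Larsen, M. Pătraşcu. Orthogonal range searching on the RAM, revisited. SoCG 2011.

[11] P. Charalampopoulos, J. Radoszewski, W. Rytter, T. Waleń, W. Zuba. The number of repetitions in 2D-strings. ESA 2020.

[12] B. Chazelle. A functional approach to data structures and its use in multidimensional searching. SIAM J. Comput., 1988.

[13] B. Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. J. ACM, 1990.

[14] P. Elias. Efficient storage and retrieval by content and address of static files. J. ACM, 1974. For constant-time selection, see D. Clark, Compact Pat Trees, PhD thesis, University of Waterloo, 1996.

[15] M. L. Fredman, J. Komlós, E. Szemerédi. Storing a sparse table with $O(1)$ worst case access time. J. ACM, 1984.

[16] T. Gagie, P. Gawrychowski, J. Kärkkäinen, Y. Nekrich, S. J. Puglisi. LZ77-based self-indexing with faster pattern matching. LATIN 2014.

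[17] P. Gawrychowski, A. Górkiewicz. Better indexing for rectangular pattern matching. arXiv:2508.17365, 2025.

[18] R. Giancarlo. An index data structure for matrices, with applications to fast two-dimensional pattern matching. WADS 1993.

[19] R. Giancarlo. A generalization of the suffix tree to square matrices, with applications. SIAM J. Comput., 1995.

[20] R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. IBM J. Res. Dev., 1987.

[21] J. Kärkkäinen, E. Ukkonen. Lempel-Ziv parsing and sublinear-size index structures for string matching. WSP 1996.

[22] P. Weiner. Linear pattern matching algorithms. SWAT 1973.
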